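# Infrared cancellation in central exclusive $\eta_c$ production and the $\eta_c/\chi_{c0}$ ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study $pp\to pp\,\eta_c$ and $pp\to pp\,\chi_{c0}$ in the Durham model with light-front vertices. At small proton transverse momenta $p_{1,2}$, the pseudoscalar amplitude is usually taken to be suppressed by $[p_1,p_2]/Q^2$, where $Q$ is the soft loop momentum. We show that this term cancels. What remains is fixed by the slope of the transition form factor, the asymmetry of the off-diagonal gluon distribution, and a surface term generated by some infrared cutoffs. When the last two are absent, the $\eta_c/\chi_{c0}$ amplitude ratio with nonrelativistic vertices equals $[p_1,p_2]/M^2$ times the ratio of on-shell couplings, whatever the gluon distribution. We also solve a saturation model at all proton momenta. For effective vertices of fourth order, we obtain a lower bound on the integrated ratio that includes absorption.**

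## 1 Introduction

In central exclusive production (CEP) both protons survive, and a single system is produced between two rapidity gaps. Its spin and parity are reflected in the transverse momenta of the protons. For charmonia the standard description is the Durham model, reviewed in [1]. Two gluons fuse into the meson, while a third, with transverse momentum $Q$, screens their colour.

Pseudoscalars are regarded as particularly difficult. Kaidalov, Khoze, Martin and Ryskin [2] argued that the part of the pseudoscalar vertex linear in $Q$ averages to zero. This leaves a loop $d^2Q/Q^6$ in place of the scalar $d^2Q/Q^4$. Harland-Lang et al. [3] accordingly estimated the suppression of the $\eta_c$ rate as $\langle p^2\rangle^2/2\langle Q^2\rangle^2$, and integrated the loop numerically with a cutoff.

Babiarz, Pasechnik, Schäfer and Szczurek [4,5], building on [6], used light-front wave functions (LFWFs) and five choices of the off-diagonal unintegrated gluon distribution (UGD). They found an unexpectedly small $\eta_c$ rate that depends strongly on this choice. Their Born cross sections at midrapidity give $\eta_c/\chi_{c0}$ ratios between $4\times10^{-4}$ and $4.5\times10^{-3}$. Recent work on light pseudoscalars fits the Pomeron couplings to data instead [7].

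Here we evaluate the near-forward loop analytically, for general LFWFs and UGDs. The linear part of the vertex contributes at the same order as the rest, and the two combine into a total derivative. This corrects the power counting of [2,3] and isolates the part of the amplitude that depends on the prescription. It also gives a relation between $\eta_c$ and $\chi_{c0}$ production from which the UGD drops out. Numerical loop integrations contain the cancellation implicitly, but to our knowledge neither it nor this relation has been noticed.

## 2 Formalism and Results

### 2.1 Born amplitude and off-diagonal gluon distributions

All momenta below are two-dimensional transverse vectors, and $[p,q]=p_xq_y-p_yq_x$. The fusing gluons carry $q_1=Q-p_1$ and $q_2=-Q-p_2$. We write

$$
k_1=q_1,\quad k_2=-q_2,\quad P=p_1+p_2,\quad \Delta=\tfrac12(p_1-p_2),\quad u=Q^2 ,
$$

so that $[P,\Delta]=-[p_1,p_2]$. The angle between $p_1$ and $p_2$ is $\phi\in[0,\pi]$.

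Up to phases and a common factor, the amplitudes of [4,5] are

$$
\mathcal A=\int d^2Q\;\mathcal T\;\frac{\mathcal F_1(Q,k_1)\,\mathcal F_2(Q,k_2)}{Q^2q_1^2q_2^2},\tag{1}
$$

$$
\mathcal T_\eta=[q_1,q_2]\,I(q_1^2,q_2^2),\qquad
\mathcal T_\chi=|q_1||q_2|\,G_1(q_1^2,q_2^2)+(q_1\cdot q_2)\,G_2(q_1^2,q_2^2).\tag{2}
$$

The form factors are integrals over the LFWFs [8]. We need only that $I$ is smooth, and we define

$$
I(u)=I(u,u),\qquad G(u)=G_2(u,u)-G_1(u,u).
$$

A prime means $d/du$. The two mesons are compared at equal $x_{1,2}$ and equal hard scale, and these arguments are suppressed. The UGDs include the proton form factor $F(t_i)$, with $t_i=-p_i^2$ and $F(0)=1$.

Near the diagonal, all the usual prescriptions have the form

$$
\mathcal F_i(Q,Q+\epsilon)=f_i+(Q\cdot\epsilon)\,(f_i'+a_if_i)+|Q\cdot\epsilon|\,g_i+o(\epsilon),\tag{3}
$$

where $f_i$, $a_i$ and $g_i$ depend on $u$. We call $a_i$ the asymmetry.

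If $\mathcal F_i(Q,k)$ is differentiable and symmetric in its arguments, its two gradients are equal on the diagonal and add up to $2Qf_i'$. Hence $a_i=0$. Eikonal two-gluon exchange has this property by Bose symmetry. The Durham minimum prescription also has $a_i=0$, because

$$
\min\big(Q^2,(Q+\epsilon)^2\big)=u+Q\cdot\epsilon-|Q\cdot\epsilon|+O(\epsilon^2).
$$

Table 1 lists the prescriptions used in [4,5].

| Prescription | $\mathcal F(Q,k)/F(t)$ | $a_i$ | $\kappa$ |
|---|---|---|---|
| KMR [2] | $f(\min(Q^2,k^2))$ | $0$ | $1-\phi/\pi$ |
| BPSS [4] | $f(\sqrt{Q^2k^2})$ | $0$ | $0$ |
| CDHI [9] | $f\big(\frac{Q^2+k^2}{2}\big)\,\frac{2Q^2k^2}{Q^4+k^4}$ | $0$ | $0$ |
| PST [4,6] | $\sqrt{Q^2f_g(x',Q^2)\,k^2f_g(x,k^2)\,T_g(k^2)}$ | $\frac12\frac{d}{du}\ln\frac{T_g(u)f_g(x,u)}{f_g(x',u)}$ | no cutoff |

*Table 1: The asymmetry, and the surface coefficient $\kappa$ of Eq. (6) for a cutoff on the argument of $f$. Here $T_g$ is the Sudakov factor.*

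We take $\lambda=\max(|p_1|,|p_2|)\to0$ at fixed $|p_1|/|p_2|$ and fixed $0<\phi<\pi$. For collinear protons $\mathcal A_\eta$ vanishes by reflection symmetry. Let

$$
W=\frac{I\,\mathcal F_1\mathcal F_2}{Q^2q_1^2q_2^2},\qquad
\rho(u)=\frac{f_1f_2}{u^2},\qquad
W_0=W\big|_{\lambda=0}=\frac{\rho I}{u}.
$$

We assume the regularity bounds

$$
|W_0|\le h(u),\qquad |W-W_0|\le\frac{\lambda}{|Q|}\,h(u)\qquad(|Q|>2\lambda),\tag{4}
$$

with $h$ locally bounded for $u>0$ and integrable at infinity. We also assume that the integrals in (5) and (6) below converge absolutely and, as usual, that the forward limit of $\mathcal A_\chi$ may be taken under the integral.

Three treatments of the infrared are covered.

* **(A) Smooth suppression.** The function $h$ is integrable at $u=0$, and $\int_{|Q|<2\lambda}d^2Q\,|W|\to0$. This is the situation in saturation models with $f_i\propto u^2$.
* **(B) Colour neutrality alone.** The UGD is smooth and vanishes when either gluon momentum does, so that $\mathcal F_i=C_i\,Q\cdot k+O\big(|Q||k|(Q^2+k^2)\big)$.
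* **(C) A sharp cutoff at $u_0>0$.** Here $W$ denotes the integrand without the step function, and is continuous near the cut.

### 2.2 Cancellation of the infrared-enhanced term

With $a=a_1+a_2$, our main result is

$$
\mathcal A_\chi=-\pi\int_{u_0}^\infty du\,\rho\,G+o(1),\tag{5}
$$

$$
\boxed{\;\mathcal A_\eta=\frac\pi2\,[p_1,p_2]\left\{\int_{u_0}^\infty du\,\rho\,\big(I'+aI\big)+\kappa\,\rho(u_0)I(u_0)\right\}+o(\lambda^2).\;}\tag{6}
$$

In cases (A) and (B), $u_0=0$ and $\kappa=0$. In case (C),

$$
\kappa=\begin{cases}
-1&\text{for a cut on }Q^2\text{ alone},\\
0&\text{for cuts on a smooth symmetric mean of }Q^2\text{ and }k_i^2,\\
1-\phi/\pi&\text{for cuts on }\min(Q^2,k_i^2).
\end{cases}\tag{7}
$$

The counting of [2] would give $\pi[p_1,p_2]\int du\,\rho I/u$. This integral does not occur in (6).

Equation (5) follows from $\mathcal T_\chi=-uG(u)$ at $\lambda=0$. We now derive (6).

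**The integrand.** The vertex contains

$$
[q_1,q_2]=[P,Q]+[p_1,p_2].
$$

The first term is of order $\lambda$, so $W$ is needed to first order. By (3),

$$
W=W_0-(Q\cdot p_1)W_1+(Q\cdot p_2)W_2+W_{\rm even}+o(\lambda),
$$

$$
W_1+W_2=W_0\left(\frac{2I'}{I}+\frac{f_1'}{f_1}+\frac{f_2'}{f_2}+a-\frac4u\right).
$$

The term $W_{\rm even}$ comes from the $g_i$. It is of order $\lambda$ and even in $Q$, so its product with $[P,Q]$ averages to zero, as does $[P,Q]W_0$.

For the other terms we use $Q^jQ^l\to u\delta^{jl}/2$ and $[P,p_2]=-[P,p_1]=[p_1,p_2]$. The azimuthal average of $[q_1,q_2]W$ is then $[p_1,p_2]J(u)+o(\lambda^2)$, where $J=W_0+\frac u2(W_1+W_2)$. Since

$$
(\rho I)'=uW_0\left(\frac{I'}{I}+\frac{f_1'}{f_1}+\frac{f_2'}{f_2}-\frac2u\right),
$$

we obtain

$$
J=\tfrac12(\rho I)'+\tfrac12\rho\,(I'+aI).\tag{8}
$$

After $[P,Q]W_0$ is subtracted, (4) bounds the integrand by $4\lambda^2h(u)$. By dominated convergence we may therefore integrate (8), with measure $\pi\,du$, over any range on which $h$ is integrable. The boundary value of $\rho I=uW_0$ at infinity is zero, because $W_0$ is integrable there.

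**Case (A).** The boundary value at $u=0$ vanishes for the same reason. In the disc $|Q|<2\lambda$ we have $|[q_1,q_2]|\le5\lambda^2$, so the disc contributes $o(\lambda^2)$. This gives (6).

**Case (B).** Now $\rho I\to K=C_1C_2I(0)$ as $u\to0$, and the region $|Q|\sim\lambda$ contributes at order $\lambda^2$. For a fixed radius $R$, we separate

$$
\widetilde W=K\,\frac{(Q\cdot k_1)(Q\cdot k_2)}{Q^2k_1^2k_2^2}\,\Theta(R-|Q|).
$$

For $2\lambda<|Q|<R$, the difference $W-\widetilde W$ is bounded and differs from its forward value by $O(\lambda/|Q|)$. For $|Q|<2\lambda$ it is $O(\lambda^2/|k_1||k_2|)$, which integrates to $O(\lambda^2)$. Thus $W-\widetilde W$ obeys the bounds of case (A).

For $\widetilde W$ itself, the right side of (8) is zero inside the disc. The difference therefore contributes $\pi[p_1,p_2]\int_0^\infty du\,J$. This is the integral in (6) plus the boundary term $-\frac\pi2K[p_1,p_2]$.

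It remains to integrate $\widetilde W$. Let $\varphi,\varphi_1,\varphi_2$ be the azimuths of $Q,k_1,k_2$. Inside the disc,

$$
\begin{aligned}
[q_1,q_2]\widetilde W&=-K\cos(\varphi_1-\varphi)\cos(\varphi_2-\varphi)\sin(\varphi_2-\varphi_1)\\
&=-\frac K4\Big\{\sin2(\varphi_2-\varphi)-\sin2(\varphi_1-\varphi)+\sin2(\varphi_2-\varphi_1)\Big\}.
\end{aligned}
$$

The first two terms are odd under reflection of $Q$ in the axes along $p_2$ and $p_1$, respectively. They integrate to zero.

The third term is odd under $Q\to2\Delta-Q$, which exchanges $k_1$ and $-k_2$. It would therefore integrate to zero over a disc centred at $\Delta$. With $n=Q/|Q|$, the edge of that disc lies at $|Q|=R+n\cdot\Delta+O(\lambda^2)$, where this term equals $K[P,n]/2R+O(\lambda^2)$. Hence

$$
\int d^2Q\,[q_1,q_2]\widetilde W=-\frac K2\oint d\varphi\,(n\cdot\Delta)[P,n]+O(\lambda^3)=\frac\pi2K[p_1,p_2]+O(\lambda^3).
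$$

This cancels the boundary term and gives (6).

**Case (C).** The allowed region is $|Q|>\sqrt{u_0}+\delta(n)+O(\lambda^2)$, with $\delta=\max_j n\cdot e_j$. For the three cuts in (7), the sets of vectors $e_j$ are

$$
\{0\},\qquad\{p_1/2,\,-p_2/2\},\qquad\{0,\,p_1,\,-p_2\}.
$$

Integrating (8) from $u_0$ contributes $-1$ to $\kappa$. The displacement of the boundary adds to the amplitude

$$
-\rho(u_0)I(u_0)\oint d\varphi\,\delta\,[P,n].
$$

Let $L_j$ be the length of the arc on which $e_j$ gives the maximum. On that arc $e_j=\delta\,n+\dot\delta\,\dot n$, where the dot is $d/d\varphi$. Integration by parts around the circle, with $\ddot n=-n$, gives

$$
\oint d\varphi\,\delta\,n=\frac12\sum_jL_je_j .
$$

This is the classical formula for the Steiner point of a polygon.

For the second set, $[P,e_j]=-\frac12[p_1,p_2]$ on the whole circle, which adds $1$ to $\kappa$. For the third set, the zero vector gives the maximum on an arc of length $\phi$, and $[P,e_j]=-[p_1,p_2]$ elsewhere. This adds $2-\phi/\pi$ to $\kappa$, and completes the derivation of (6) and (7).

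For a pointlike pseudoscalar, such as the CP-odd Higgs boson of [2], $I'=0$. With the minimum prescription, its whole amplitude at order $\lambda^2$ is then the surface term, proportional to $(\pi-\phi)\sin\phi$.

### 2.3 The $\eta_c/\chi_{c0}$ ratio

The same weight $\rho$ appears in (5) and (6). Let $\langle\cdots\rangle$ be the average with $\omega(u)=\rho G/\int du\,\rho G$. For $a=\kappa=0$ and any LFWFs,

$$
\frac{\mathcal A_\eta}{\mathcal A_\chi}=\langle r\rangle\,[p_1,p_2]+o(\lambda^2),\qquad r(u)=-\frac{I'(u)}{2G(u)}.\tag{9}
$$

If $\omega\ge0$, then $\inf r\le\langle r\rangle\le\sup r$. These bounds involve only the meson wave functions.

In the nonrelativistic limit the two bounds coincide. In that limit $M=2m_c$, and the vertices are (see [6] and Eqs. (3.1), (3.4), (3.5) of [3])

$$
\mathcal T_\eta=\frac{I_0M^2}{D}[q_1,q_2],\qquad
\mathcal T_\chi=\frac{G_0M^2}{3D^2}\Big\{(q_1\cdot q_2)(3M^2+q_1^2+q_2^2)+2q_1^2q_2^2\Big\},\tag{10}
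$$

with $D=M^2+q_1^2+q_2^2$. It follows that

$$
I'(u)=-\frac{2I_0M^2}{(M^2+2u)^2},\qquad G(u)=\frac{G_0M^4}{(M^2+2u)^2},
$$

so $r(u)=I_0/(G_0M^2)$ at every virtuality. The two-photon widths are proportional to $M^3I_0^2$ and $M^3G_0^2$, with the same coefficient. Thus, at Born level,

$$
\boxed{\;\frac{d\sigma(\eta_c)}{d\sigma(\chi_{c0})}\;\longrightarrow\;\frac{\Gamma(\eta_c\to\gamma\gamma)}{\Gamma(\chi_{c0}\to\gamma\gamma)}\;\frac{t_1t_2\sin^2\phi}{M^4}\qquad(t_{1,2}\to0).\;}\tag{11}
$$

No expansion in $Q^2/M^2$ has been made. The shape and normalization of the UGD cancel, together with the dependence on energy, rapidity and $u_0$. The same relation holds for $\eta_b/\chi_{b0}$.

With widths of about $5.1$ and $2.2$ keV [10] and $M=3.2$ GeV, the coefficient in (11) is $\langle r\rangle^2\simeq0.022\ {\rm GeV}^{-4}$. For $Q^2\simeq1.5\ {\rm GeV}^2$, the value used in [3], the replacement of $Q^{-4}$ by $M^{-4}$ lowers the near-forward estimate by a factor of more than 40.

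One may instead insert the physical mass of each meson in its vertex. Then

$$
r(u)=\frac{I_0}{G_0M_\eta^2}\left(\frac{1+2u/M_\chi^2}{1+2u/M_\eta^2}\right)^2,
$$

and (9) gives $\langle r\rangle^2=(0.015\text{–}0.044)\ {\rm GeV}^{-4}$ for every nonnegative weight.

For general $a$ and $\kappa$, Eqs. (5), (6) and (10) give

$$
\frac{\mathcal A_\eta}{\mathcal A_\chi}\to\frac{I_0}{G_0}\frac{[p_1,p_2]}{M^2}\left\{1-\frac12\big\langle(M^2+2u)\,a\big\rangle-\frac\kappa2(M^2+2u_0)\,\omega(u_0)\right\}.\tag{12}
$$

The last two terms contain all the dependence on the prescription, and they can be large. As an illustration, take $\omega=u_0/u^2$ with the minimum cut $\sqrt{u_0}=0.85$ GeV of [3]. At $\phi=\pi/2$ the last term is about $-4$, so the cutoff dominates the amplitude and reverses its sign.

### 2.4 Finite proton momenta

An exactly solvable case tests (11) and shows its range of validity. For a dipole amplitude that factorizes in size and impact parameter, the usual Fourier relation [11] makes $\mathcal F/(Q^2k^2)$ a function of $(Q+k)/2$ times $F(t)$. For the Golec-Biernat–Wüsthoff model [12], at fixed coupling and without a Sudakov factor,

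$$
\mathcal F(Q,k)=N\,Q^2k^2\exp\left(-\frac{(Q+k)^2}{4Q_s^2}\right)F(t).\tag{13}
$$

Analytic rapidity distributions for the $\chi_c$ in a saturation model were given in [13]. Here we treat both mesons with the vertices (10), at midrapidity and for arbitrary $p_{1,2}$.

Put $w=Q-\Delta$. Then $D=M^2+P^2/2+2w^2$ and $[q_1,q_2]=[P,w]$. The curly bracket in (10) becomes $H_0+H_2(w)$, where

$$
H_0=\tfrac14P^2(3M^2+P^2),\qquad H_2(w)=(P^2-3M^2)w^2-2(w\cdot P)^2 .
$$

We write $D^{-j}=\int_0^\infty d\tau\,\tau^{j-1}e^{-\tau D}$ for $j=1,2$ and define

$$
\theta=\frac1{1+\tau Q_s^2},\quad v=\frac{\theta Q_s^2}2,\quad \bar Q=\Big(1-\frac\theta2\Big)\Delta,\quad E=e^{-\tau(M^2+P^2/2+\theta\Delta^2/2)} .
$$

At fixed $\tau$ the loop is Gaussian in $l=Q-\bar Q=w+\theta\Delta/2$, with weight $e^{-l^2/v}$. The mean values of $l^2$ and $l^4$ are $v$ and $2v^2$. This gives

$$
\mathcal A_\eta=-\frac{\mathcal N I_0M^2}{8}[p_1,p_2]\int_0^\infty d\tau\,E\,\theta^2\Big\{4Q_s^2(1-\theta)-(2-\theta)^2\Delta^2\Big\},\tag{14}
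$$

$$
\begin{aligned}
\mathcal A_\chi=\frac{\mathcal N G_0M^2}{3}\int_0^\infty d\tau\,\tau E\,\theta\,\Big\{&(\bar Q^2+v)\Big(H_0+\frac{\theta^2}{4}H_2(\Delta)\Big)\\
&-v\theta\Big(1-\frac\theta2\Big)H_2(\Delta)-3M^2v\,(\bar Q^2+2v)\Big\},
\end{aligned}\tag{15}
$$

with $\mathcal N=\frac\pi2N^2Q_s^2F(t_1)F(t_2)\,e^{-P^2/8Q_s^2}$.

Since $1-\theta=\tau\theta Q_s^2$, both amplitudes contain the factor $-\frac12\mathcal NQ_s^4\int d\tau\,\tau\theta^3e^{-\tau M^2}$ in the forward limit. The remaining factors are $I_0M^2[p_1,p_2]$ and $G_0M^4$. This confirms (11) independently of Section 2.2.

The bracket in (14) is positive at $\Delta=0$. It is negative for $\Delta^2\ge Q_s^2$, because $(2-\theta)^2>4(1-\theta)$. For every $P$, the coefficient of $[p_1,p_2]$ therefore changes sign at some $|p_1-p_2|<2Q_s$. For $|p_i|\ll Q_s\ll M$,

$$
\frac{\mathcal A_\eta}{\mathcal A_\chi}\simeq\frac{I_0}{G_0}[p_1,p_2]\left\{\frac1{M^2}-\frac{(p_1-p_2)^2}{16Q_s^4}\right\}.\tag{16}
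$$

The parameters used in [4] give $Q_s^2\simeq0.6\ {\rm GeV}^2$ at 13 TeV. The zero of (16) is then near $|p_1-p_2|=0.75$ GeV, and (11) applies only well below it. An integrated cross section must include terms of fourth order in the proton momenta.

### 2.5 Absorptive corrections

As in [4,5], we represent the Born amplitudes by effective vertices with an exponential form factor. We keep all fourth-order terms of the pseudoscalar vertex:

$$
\mathcal A_\chi=V_0\,e^{-B(p_1^2+p_2^2)/2},\qquad
\mathcal A_\eta=\mathcal A_\chi\,\langle r\rangle[p_1,p_2]\,\big(1+c_1z+c_2\xi+c_3\,P\cdot\Delta\big).\tag{17}
$$

Here $z=2B\Delta^2$ and $\xi=BP^2/2$. The leading coefficient is fixed by (9), while the real constants $c_j$ depend on the UGD. Equation (17) is an approximation, which omits relative corrections of order $1/(BQ^2)$. We make no further expansion.

Rescattering changes $\Delta$ at fixed $P$. It multiplies the amplitude by a profile $S(b)$, where $b$ is conjugate to $\Delta$. With $\zeta=b^2/2B$, define

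$$
s_j=\frac1{(j-1)!}\int_0^\infty d\zeta\,\zeta^{j-1}e^{-\zeta}\,|S|^2 .
$$

For any azimuthally symmetric profile and all values of the $c_j$,

$$
\frac{d\sigma(\eta_c)/dy}{d\sigma(\chi_{c0})/dy}\;\ge\;\frac{\langle r\rangle^2}{2B^2s_1}\left(\frac{8s_2-8s_3+3s_4}{3s_2s_4-2s_3^2}+\frac2{s_2}\right)^{-1}.\tag{18}
$$

To derive this, note first that the $c_3$ term has angular momentum two in $\Delta$, and the other terms have angular momentum one. It does not interfere with them and can only raise the cross section, so we set $c_3=0$.

The Fourier transform of $\Delta\,e^{-B\Delta^2}$ is proportional to $B^{-2}\,b\,e^{-b^2/4B}$. Applying $-2B\,\partial_B$ shows that the factor $z$ becomes $4-\zeta$. The squared amplitude is then integrated with weight $\zeta e^{-\zeta}|S|^2\,\xi e^{-\xi}$. The Born average of $[p_1,p_2]^2$ is $1/2B^2$, so the ratio equals $\langle r\rangle^2Y/(2B^2s_1)$, with

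$$
Y=s_2\big[(1+2c_2)^2+2c_2^2\big]+4c_1(1+2c_2)(2s_2-s_3)+2c_1^2(8s_2-8s_3+3s_4).\tag{19}
$$

The minimum over $c_1$ is $\nu(1+2c_2)^2+2s_2c_2^2$, where

$$
\nu=\frac{3s_2s_4-2s_3^2}{8s_2-8s_3+3s_4}.
$$

This is positive by the Cauchy–Schwarz inequality. The minimum over $c_2$ is then $(1/\nu+2/s_2)^{-1}$, which proves (18). Without absorption all $s_j=1$, and the bound is $\langle r\rangle^2/10B^2$.

For the elastic rescattering amplitude of [4,5], $S=1-\Gamma_0e^{-b^2/2B_{\rm el}}$ with $\Gamma_0=\sigma_{\rm tot}/4\pi B_{\rm el}$. Hence

$$
s_j=1-\frac{2\Gamma_0}{(1+B/B_{\rm el})^j}+\frac{\Gamma_0^2}{(1+2B/B_{\rm el})^j}.\tag{20}
$$

We take the 13 TeV inputs of [4], $\sigma_{\rm tot}=110.6$ mb and $B_{\rm el}=20.36\ {\rm GeV}^{-2}$, and the proton slope $B=4\ {\rm GeV}^{-2}$. They give

$$
(s_1,s_2,s_3,s_4)=(0.0291,\ 0.0842,\ 0.1597,\ 0.2439).
$$

The gap survival factor of the $\chi_{c0}$ is $s_1$. The results for the $\eta_c$ are shown in Table 2. Since $BQ^2$ is only moderately large for protons, these numbers are estimates.

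| Pseudoscalar vertex | Born ratio | Absorbed ratio | $S^2(\eta_c)$ |
|---|---|---|---|
| any $c_j$ | $\ge1.4\times10^{-4}$ | $\ge6.6\times10^{-4}$ | – |
| $c_j=0$ | $6.9\times10^{-4}$ | $2.0\times10^{-3}$ | 0.084 |
| Eq. (16): $c_1=-M^2/8BQ_s^4$, $c_{2,3}=0$ | $1.5\times10^{-3}$ | $6\times10^{-3}$ | 0.12 |

*Table 2: Integrated $\eta_c/\chi_{c0}$ ratios from Eqs. (18)–(20), for $\langle r\rangle^2=0.022\ {\rm GeV}^{-4}$.*

The BPSS and CDHI results of [5], which use symmetric UGDs, satisfy both bounds. The ratio $s_2/s_1\simeq3$ agrees with the two-channel result of [2]. For the slopes $B=(3.2\text{–}7.0)\ {\rm GeV}^{-2}$ fitted in [4], Eq. (20) gives $s_2=0.06$–$0.20$. This is below the values $0.21$–$0.38$ tabulated there, and we have not traced the difference.

## 3 Conclusion

We have reduced the near-forward Durham amplitude for pseudoscalar production to Eq. (6). The loop $d^2Q/Q^6$, which had been taken to set its size, cancels. For a symmetric UGD without a surface term, the amplitude is governed by the slope of the transition form factor. With nonrelativistic vertices this gives the relation (11), which is independent of the gluon distribution. The common cutoff on the smallest gluon virtuality adds a spurious term proportional to $(\pi-\phi)\sin\phi$. A cutoff on a smooth symmetric mean avoids it.

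These results hold within the factorization formula (1), and they do not fix the absolute $\chi_{c0}$ rate. Sensitivity to low scales returns at fourth order in the proton momenta. For the integrated ratio we therefore obtain a lower bound, valid for the vertices (17), and not a unique value.

Skewedness and Sudakov effects may generate an asymmetry in full QCD, and we have not calculated it. Equation (12) shows that, once cutoff artefacts are removed, a single moment of this asymmetry is the only information about the proton that enters the near-forward ratio.
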